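\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\PG}{\mathcal{P}_G}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}

\title{The Graphicahedron and its Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof that the graphicahedron of a connected graph $G$ is a simple, vertex-transitive abstract polytope whose $1$-skeleton is the Cayley graph determined by $G$. The proof rests on one identity, which moves the vertex of a flag and leaves its other coordinate unchanged. The same identity determines the automorphism group of the graphicahedron, with no examination of its $2$-faces or $3$-faces.
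\end{abstract}

{\bf Key words.} ~ Graphicahedron, abstract polytope, flag, Cayley graph.

{\bf MSC 2020.} ~ Primary: 51M20. Secondary: 05C25, 52B15.

\section{Introduction}

The subject of this note is the \emph{graphicahedron} $\PG$ of a connected graph $G$ with $p$ vertices and $q$ edges. It was introduced by Araujo-Pardo, Del R\'io-Francos, L\'opez-Dudet, Oliveros \& Schulte~\cite{gra}, and for a path it is the classical permutahedron. Their main theorem says that $\PG$ is a simple abstract $q$-polytope with $p!$ vertices and $p!q!$ flags, that $S_p$ permutes its vertices simply transitively, and that its $1$-skeleton is a Cayley graph of $S_p$. They also find its automorphism group. We reprove all of this from the definitions.

The substance of the main theorem is strong flag-connectedness. In \cite{gra} this is proved by induction on the length of a word in transpositions. Each step builds three auxiliary flags and twice invokes the strong flag-connectedness of the simplex. Araujo-Pardo, Hubard, Oliveros \& Schulte~\cite{col} use the same induction for the wider class of colorful polytopes. There are also general polytopality criteria, formulated for maniplexes by Garza-Vargas \& Hubard~\cite{gvh} and through voltage graphs by Cunningham, Moch\'an \& Montero~\cite{cmm}.

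Here a flag is a vertex together with an ordering of the edges of $G$, which is the parametrization of \cite{gra} with orderings in place of nested families. The simplification is that the two coordinates can be changed \emph{separately}, by identity~(\ref{key}) below. To join two flags we correct the vertex and then sort the ordering once. This replaces the induction, the auxiliary flags and the appeal to the simplex. The identity also shows at once that a polytope automorphism fixing the base vertex acts as a group automorphism of $S_p$. This replaces the study of small faces in \cite[Section~5]{gra}, and the argument with paths and facets by which \cite[Section~4]{col} proves that automorphisms respect colors.

The word in (\ref{key}) is itself familiar: it expresses a sign change in the standard generators of the group of the cube. For star graphs, where $\PG$ is regular, the corresponding automorphisms occur in the twisting construction of Del R\'io-Francos, Hubard, Oliveros \& Schulte~\cite{sym}. Our point is that the word, read as a sequence of flag adjacencies, works for every graph and needs no symmetry. The direct product form in which we write the automorphism group appears in \cite{sym} for stars, and in Ganesan~\cite{gan} and Gijswijt \& de Meijer~\cite{gdm} for normal Cayley graphs generated by transpositions.

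Sections~\ref{pol} and \ref{cay} fix the terminology. The main theorem is proved in Section~\ref{hedron} and the automorphism group is found in Section~\ref{group}. Section~\ref{ex} treats permutahedra and colorful polytopes as examples.

\section{Polytopes and flags}
\label{pol}

We use the same axioms as \cite{gra}; the standard reference is McMullen \& Schulte~\cite{arp}.

Let $\mathcal P$ be a poset with a strictly monotone rank function onto $\{-1,0,\dots,q\}$. Its elements of rank $j$ are its \emph{$j$-faces}, its $0$-faces are its \emph{vertices}, and its maximal chains are its \emph{flags}. Two flags are \emph{$j$-adjacent} if they differ in their $j$-face only. Suppose that $\mathcal P$ has a least face $F_{-1}$ and a greatest face, and that every flag has $q+2$ faces. Then $\mathcal P$ is an \emph{abstract polytope of rank $q$} if it has the following two properties.

\begin{itemize}
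\item \emph{Diamond condition.} For $0\le j<q$, every flag $\Phi$ has exactly one $j$-adjacent flag, written $r_j\Phi$. (As chains extend to flags, this says that exactly two $j$-faces lie between incident faces of ranks $j-1$ and $j+1$.)
\item \emph{Strong flag-connectedness.} One can pass from any flag $\Phi$ to any flag $\Psi$ through successively adjacent flags that all contain $\Phi\cap\Psi$.
\end{itemize}

A polytope is \emph{simple} if the faces above each vertex form a Boolean lattice, that is, if its vertex-figures are simplices. It is \emph{regular} if its automorphism group $\Gamma(\mathcal P)$ is transitive on flags. An automorphism preserves $j$-adjacency, so it commutes with every $r_j$. By connectedness it is therefore determined by the image of one flag.

\section{Cayley graphs}
\label{cay}

From now on $G$ is a connected simple graph with vertices $1,\dots,p$ and edge set $E$, where $p\ge1$ and $|E|=q\ge 0$. Its automorphism group $\Gamma(G)$ is a subgroup of $S_p$. Maps are composed from right to left, and $\epsilon$ is the identity of $S_p$.

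For an edge $e=\{i,j\}$ let $\tau_e:=(i\;j)$, and for $K\subseteq E$ let $T_K:=\langle\tau_e\mid e\in K\rangle$. The \emph{Cayley graph} $\mathcal G(G)$ has vertex set $S_p$ and edges $\{\alpha,\tau_e\alpha\}$, with $\alpha\in S_p$ and $e\in E$. We need one well-known fact.

\begin{lemma}\label{gen}
$T_E=S_p$.
\end{lemma}

\begin{proof}
For distinct $i,j,k$ we have $(i\;k)=(j\;k)(i\;j)(j\;k)$. Applying this along the paths of $G$ puts every transposition in $T_E$.
\end{proof}

\section{The graphicahedron}
\label{hedron}

The following is the poset of \cite{gra}, with each equivalence class used there written as a set of edges and a coset.

\begin{definition}
The \emph{graphicahedron} $\PG$ consists of the pairs
\[ [K,\alpha]:=(K,\,T_K\alpha)\qquad (K\subseteq E,\ \alpha\in S_p), \]
ordered by inclusion in both components, together with a least face $F_{-1}$ of rank $-1$. The rank of $[K,\alpha]$ is $|K|$.
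\end{definition}

The only coset of $T_L$ that contains $\alpha$ is $T_L\alpha$. Hence
\begin{equation}\label{up}
\text{the faces above $[K,\alpha]$ are the faces $[L,\alpha]$ with $K\subseteq L\subseteq E$.}
\end{equation}
Thus the rank is strictly monotone, and the faces above a vertex $[\emptyset,\alpha]$ form a copy of the Boolean lattice of $E$. By Lemma~\ref{gen}, $(E,S_p)$ is the greatest face.

A chain with least member $[K,\alpha]$ lies above the vertex $[\emptyset,\alpha]$, and the maximal chains of the Boolean lattice correspond to the orderings of $E$. So the flags of $\PG$ are precisely the chains
\[ (\alpha,\ee):\qquad F_{-1}<[\emptyset,\alpha]<[\{e_1\},\alpha]<[\{e_1,e_2\},\alpha]<\dots<[E,\alpha], \]
one for each $\alpha\in S_p$ and each ordering $\ee=e_1e_2\dots e_q$ of $E$. Each has $q+2$ faces.

\begin{lemma}\label{diamond}
The diamond condition holds in $\PG$, with
\[ r_0(\alpha,\ee)=(\tau_{e_1}\alpha,\ee),\qquad
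r_j(\alpha,\ee)=(\alpha,\;e_1\dots e_{j+1}e_j\dots e_q)\quad(1\le j<q). \]
\end{lemma}

\begin{proof}
To keep every face but the vertex is to keep $\ee$ and to stay in $T_{\{e_1\}}\alpha=\{\alpha,\tau_{e_1}\alpha\}$. To keep every face but the $j$-face, for $j\ge1$, is to keep $\alpha$ and every entry of $\ee$ outside positions $j$ and $j+1$. In each case there is exactly one other flag, the one displayed.
\end{proof}

For $1\le i\le q$ put $t_i:=r_{i-1}\cdots r_1\,r_0\,r_1\cdots r_{i-1}$, so that $t_1=r_0$. By Lemma~\ref{diamond}, this word carries $e_i$ to the front of the ordering, multiplies $\alpha$ by $\tau_{e_i}$, and carries $e_i$ back to its place. Therefore
\begin{equation}\label{key}
t_i(\alpha,\ee)=(\tau_{e_i}\alpha,\ee).
\end{equation}

\begin{lemma}\label{conn}
$\PG$ is strongly flag-connected.
\end{lemma}

\begin{proof}
Let $J\subseteq\{0,\dots,q\}$ be the set of ranks at which two flags $(\alpha,\ee)$ and $(\beta,\ff)$ have the same face. Then $q\in J$; let $m:=\min J$. We go
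\[ (\alpha,\ee)\ \longrightarrow\ (\beta,\ee)\ \longrightarrow\ (\beta,\ff) \]
using only moves $r_j$ with $j\notin J$, so that no common face is ever changed.

The $m$-faces agree, so $\beta$ is obtained from $\alpha$ by applying a word in $\tau_{e_1},\dots,\tau_{e_m}$ (empty if $m=0$). By (\ref{key}), the same word in $t_1,\dots,t_m$ takes $(\alpha,\ee)$ to $(\beta,\ee)$. It involves only $r_0,\dots,r_{m-1}$.

Now cut $\ee$ and $\ff$ after each position in $J$. Corresponding blocks have the same entries, since $\{e_1,\dots,e_j\}=\{f_1,\dots,f_j\}$ for $j\in J$. So $\ee$ can be sorted into $\ff$ by swapping neighbors within blocks, and these swaps are moves $r_j$ with $j\notin J$.
\end{proof}

We have arrived at the main theorem of \cite{gra}.

\begin{theorem}\label{main}
For every connected graph $G$ with $p$ vertices and $q$ edges, $\PG$ is a simple abstract $q$-polytope. It has $p!$ vertices and $p!q!$ flags, and its $1$-skeleton is isomorphic to $\mathcal G(G)$. The group $S_p$ acts on $\PG$ by automorphisms, simply transitively on the vertices.
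\end{theorem}

\begin{proof}
By Lemmas~\ref{diamond} and \ref{conn}, $\PG$ is a polytope, and by (\ref{up}) it is simple. Its vertices $[\emptyset,\alpha]$ and flags $(\alpha,\ee)$ number $p!$ and $p!q!$. Identify $[\emptyset,\alpha]$ with $\alpha$. The $1$-face $[\{e\},\alpha]$ then has vertices $\alpha$ and $\tau_e\alpha$, and these determine $e$, so the $1$-skeleton is $\mathcal G(G)$. Finally, for $\gamma\in S_p$ the map $(K,C)\mapsto(K,C\gamma^{-1})$ is an automorphism, and it sends the vertex $\alpha$ to $\alpha\gamma^{-1}$.
\end{proof}

\section{The automorphism group}
\label{group}

Besides (\ref{key}) we need only a textbook lemma (see Rotman~\cite[Chapter~7]{rot}), whose proof we include.

\begin{lemma}\label{inner}
An automorphism $\varphi$ of $S_p$ that sends some transposition to a transposition is inner.
\end{lemma}

\begin{proof}
The transpositions form a conjugacy class, so $\varphi$ sends each $(i\;\,i{+}1)$ to the transposition of some pair $a_i$. Distinct transpositions commute just when their pairs are disjoint. Hence, for $i\ne j$, the distinct pairs $a_i$ and $a_j$ meet just when $|i-j|=1$. So $a_1,\dots,a_{p-1}$ are the successive edges of a path, that is, $a_i=\{\kappa(i),\kappa(i+1)\}$ for some $\kappa\in S_p$. Then $\varphi$ agrees with conjugation by $\kappa$ on a generating set.
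\end{proof}

\begin{theorem}\label{aut}
If $q\ne1$, then $\Gamma(\PG)\cong S_p\times\Gamma(G)$, where $(\gamma,\kappa)$ acts by
\[ [K,\alpha]\mapsto[\kappa(K),\,\kappa\alpha\gamma^{-1}]. \]
\end{theorem}

\begin{proof}
Both groups are trivial if $q=0$, so let $q\ge2$, and hence $p\ge3$. Since $\kappa T_K=T_{\kappa(K)}\kappa$, the displayed map is $(K,C)\mapsto(\kappa(K),\kappa C\gamma^{-1})$. This defines an action by automorphisms. If $(\gamma,\kappa)$ fixes every vertex, then $\gamma=\kappa$ lies in the center of $S_p$, which is trivial. So the action is faithful.

By vertex-transitivity, it remains to account for an automorphism $\varphi$ that fixes the vertex $\epsilon$. Choose an ordering $\ee$, and let $(\epsilon,\ff)$ be the image of the flag $(\epsilon,\ee)$. As $\varphi$ commutes with every product $t_{i_1}\cdots t_{i_k}$, identity (\ref{key}) shows that it acts on vertices by
\[ \varphi(\tau_{e_{i_1}}\cdots\tau_{e_{i_k}})=\tau_{f_{i_1}}\cdots\tau_{f_{i_k}}. \]
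Every element of $S_p$ is such a product, so $\varphi$ acts as a group automorphism of $S_p$ with $\tau_{e_i}\mapsto\tau_{f_i}$. By Lemma~\ref{inner} this is conjugation by some $\kappa\in S_p$. Then $\kappa(e_i)=f_i$ for all $i$, so $\kappa\in\Gamma(G)$. Now $(\kappa,\kappa)$ and $\varphi$ agree on the flag $(\epsilon,\ee)$, and are therefore equal.
\end{proof}

The stabilizer $\{(\kappa,\kappa)\mid\kappa\in\Gamma(G)\}$ of the vertex $\epsilon$ is a complement to the normal subgroup $S_p$, and acts by $[K,\alpha]\mapsto[\kappa(K),\kappa\alpha\kappa^{-1}]$. This is the semidirect decomposition of \cite[Theorem~5.1]{gra}. The list of regular graphicahedra in \cite[Corollary~5.1]{gra} follows as well.

\begin{corollary}
The regular graphicahedra are those of the triangle $C_3$ and of the stars $K_{1,q}$, $q\ge0$.
\end{corollary}

\begin{proof}
For $q\le1$ the graph is a star and $\PG$ is a point or a segment. For $q\ge2$, Theorem~\ref{aut} shows that $\PG$ is regular just when $\Gamma(G)$ is transitive on the orderings of $E$. Stars and the triangle have this property. Conversely, some two edges of $G$ meet, so the property forces every two edges to meet, and pairwise meeting edges form a star or a triangle.
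\end{proof}

\section{Examples}
\label{ex}

First let $G$ be the path $1,2,\dots,p$. A set $K$ of edges divides the path into consecutive intervals $B_1,\dots,B_k$, and $T_K$ is the group of permutations that preserve each of them. So the face $[K,\alpha]$ may be identified with the ordered partition $(\alpha^{-1}(B_1),\dots,\alpha^{-1}(B_k))$ of $\{1,\dots,p\}$, and every ordered partition occurs. By (\ref{up}), one moves upward by merging neighboring parts. This is the usual description of the face lattice of the permutahedron of dimension $p-1$ (see Ziegler~\cite[Lecture~0]{zie}).

Next take a connected $q$-regular graph whose edges are properly colored by a set $E$ of $q$ colors. Let $\tau_e$ exchange the two ends of every edge of color $e$, let $\alpha$ range over the vertices, and read $T_K\alpha$ as an orbit. The resulting poset is the colorful polytope of \cite{col}. Statement~(\ref{up}) and Lemmas~\ref{diamond} and \ref{conn} used only that the $\tau_e$ are involutions without fixed points which generate a transitive group. The same proof therefore shows that every colorful polytope is a simple abstract $q$-polytope with the given graph as its $1$-skeleton, even if that graph is infinite. For the graph of the $q$-cube on $\{\pm1\}^q$, colored by direction, the $\tau_e$ in (\ref{key}) are the sign changes mentioned in the Introduction.

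\end{document}
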